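\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\rh}{\widehat{\mathbb{H}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\mr}{{\mathcal{M}}}
\newcommand{\B}{{\mathbb{B}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Regular bijections of the quaternionic unit ball: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be the open unit ball of the quaternions $\hh$. C. Stoppato proved that every regular bijection $f:\B\to\B$ is a regular Moebius transformation. We give a short proof that takes no theorem of quaternionic function theory for granted. It applies Hurwitz's theorem at an extremum of the modulus of a pointwise quotient, and then obtains $f$ by summing a geometric series. The same preliminary results classify the injective regular functions on $\hh$ and the continuous injective semiregular functions on $\hh\cup\{\infty\}$.
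\end{abstract}


\section{Introduction}\label{introduction}

We write $\hh$ for the real algebra of quaternions, with basis $1,i,j,k$ and Euclidean scalar product $\langle p,q\rangle=\re(p\bar q)$. The solutions of $I^2=-1$ form the unit sphere $\s$ of the imaginary quaternions. Each $I\in\s$ determines a copy $L_I=\rr+I\rr$ of the complex plane, and these planes cover $\hh$. We identify $\cc$ with $L_i$. For $0<R\leq\infty$ we set $B(0,R)=\{q\in\hh:|q|<R\}$, and $\B=B(0,1)$. The following notion is due to G. Gentili and D. C. Struppa \cite{advances}; the resulting theory is the subject of the monograph \cite{book}.

\begin{definition}
A function $f:B(0,R)\to\hh$ is \textnormal{regular} if, for each $I\in\s$, its restriction $f_I$ to $B(0,R)\cap L_I$ is holomorphic, that is, differentiable with
$$\left(\frac{\partial}{\partial x}+I\frac{\partial}{\partial y}\right)f_I(x+yI)=0.$$
\end{definition}

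These functions are the sums of the convergent series $\sum_{n\geq0}q^na_n$ with $a_n\in\hh$. Convolution of the coefficients defines their \emph{regular product} $*$, and $f^{-*}$ stands for the inverse of $f$ with respect to it. For $a\in\B$ we have $(1-q\bar a)^{-*}=\sum_{n\geq0}q^n\bar a^n$, whence
\begin{equation}\label{moebiusseries}
\mr_a(q):=(1-q\bar a)^{-*}*(q-a)=-a+(1-|a|^2)\sum_{n\geq0}q^{n+1}\bar a^n.
\end{equation}
The functions $\mr_a(q)u$ with $a\in\B$ and $u\in\partial\B$ are the \emph{regular Moebius transformations}. They were introduced by C. Stoppato in \cite{moebius}, where the next result is established. Our main purpose is to simplify its proof.

\begin{theorem}[Stoppato]\label{main}
Every regular bijection $f:\B\to\B$ has the form $f(q)=(1-q\bar a)^{-*}*(q-a)u$, with $a\in\B$ and $u\in\partial\B$.
\end{theorem}

The proof in \cite{moebius} has two stages. The case $f(0)=0$ is settled by the quaternionic versions of the Schwarz lemma \cite{advances}, of the minimum modulus principle and of the open mapping theorem \cite{open}. The general case cannot be reduced to this one by composition, which destroys regularity. The reduction uses instead the ring of regular quotients, an action of $GL(2,\hh)$ on that ring, and a diffeomorphism that converts regular quotients into pointwise ones. Another possible route goes through the characterization of finite Blaschke products by their boundary behavior (see \cite{bolotnikov,cordella}), which belongs to the theory of $*$-factorization.

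Our proof uses none of these tools. We keep two ideas from \cite{moebius}: showing that $|f|$ tends to $1$ at the boundary, and dividing out a zero at the origin. We then set $c=f(0)$ and consider the \emph{pointwise} quotient
$$\varphi(q)=(1-f(q)\bar c)^{-1}\,q^{-m}\,(f(q)-c),$$
where $m$ is the order of $f-c$ at $0$. The simplification comes from the fact that we need not know $\varphi$ to be regular. A quotient $h^{-1}g$ of regular functions takes the value $\lambda$ exactly where the regular function $g-h\lambda$ vanishes. Hurwitz's theorem therefore forces $\varphi$ to be constant as soon as $|\varphi|$ attains a maximum or a positive minimum. The model for this argument is the classical proof of Fatou's characterization of finite Blaschke products, for which see \cite{survey}.

Section \ref{sectionpreliminary} derives the quaternionic Hurwitz theorem from the complex one. Sections \ref{sectionaffine} and \ref{sectionfractional} recover the other two classification theorems of \cite{moebius}. The first of them is obtained without the quaternionic Casorati-Weierstrass theorem or the quaternionic fundamental theorem of algebra.

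\begin{theorem}[Stoppato]\label{affine}
The injective regular functions $\hh\to\hh$ are the functions $f(q)=qa+b$ with $a,b\in\hh$ and $a\neq0$.
\end{theorem}

In the second, $\rh=\hh\cup\{\infty\}$ is the one-point compactification, and \emph{semiregular} means that every $f_I$ is meromorphic.

\begin{theorem}[Stoppato]\label{fractional}
A continuous injection $f:\rh\to\rh$ which is semiregular in $\hh$ has the form $f(q)=qa+b$ or $f(q)=(q-x)^{-1}a+b$, with $a,b\in\hh$, $a\neq0$ and $x\in\rr$.
\end{theorem}

Theorem \ref{main} is proven in section \ref{sectionball}, which can be read directly after section \ref{sectionpreliminary}.


\section{Preliminary results}\label{sectionpreliminary}

We claim no novelty for this section, and include the proofs so that only complex analysis in one variable is assumed. The function $N_f$ below is the restriction to $\cc$ of the symmetrization of $f$, whose zeros were determined in \cite{zeros}. The extrema of $|f|$ on the spheres $x+y\s$ are studied in \cite[Section 5]{division}. Theorem \ref{hurwitz} and its deduction from the complex case appear in the work of S. Mongodi \cite[Theorem 4.5]{mongodi}; see also \cite[Section 8]{neji}.

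Let $f$ be regular on $B(0,R)$. Left multiplication by $L_I$ makes $\hh$ a two-dimensional complex vector space, and $f_I$ is a holomorphic map into this space. Its Taylor expansion is
\begin{equation}\label{taylor}
f(q)=\sum_{n\geq0}q^na_n,\qquad a_n=\frac1{n!}\frac{\partial^nf}{\partial x^n}(0).
\end{equation}
The coefficients are computed along the real axis and do not depend on $I$, so that \eqref{taylor} holds throughout $B(0,R)$, as shown in \cite{advances}. Note that sums of regular functions are regular, and so is $f\lambda$ for any constant $\lambda\in\hh$.

Let $a_{n,0},\ldots,a_{n,3}$ be the real coordinates of $a_n$. On the disc $\{z\in\cc:|z|<R\}$ we define the holomorphic functions
$$F_l(z)=\sum_{n\geq0}z^na_{n,l},\qquad N_f=F_0^2+F_1^2+F_2^2+F_3^2.$$
Given $z=x+yi$, let $\alpha,\beta\in\hh$ be the quaternions with coordinates $\re F_l(z)$ and $\im F_l(z)$, respectively. From $(x+yI)^n=\re(z^n)+I\im(z^n)$ we get $f(x+yI)=\alpha+I\beta$ for all $I\in\s$. In particular,
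\begin{equation}\label{components}
2\alpha=f(z)+f(\bar z),\qquad 2i\beta=f(z)-f(\bar z).
\end{equation}

\begin{lemma}\label{minmax}
For all $z=x+yi$ with $|z|<R$,
$$|N_f(z)|=\min_{I\in\s}|f(x+yI)|\cdot\max_{I\in\s}|f(x+yI)|.$$
Hence $f$ has a zero if and only if $N_f$ does.
\end{lemma}

\begin{proof}
Let $v=\alpha\bar\beta-\langle\alpha,\beta\rangle$ be the vector part of $\alpha\bar\beta$, so that $|v|^2=|\alpha|^2|\beta|^2-\langle\alpha,\beta\rangle^2$. The function $|\alpha+I\beta|^2=|\alpha|^2+|\beta|^2+2\langle v,I\rangle$ of $I\in\s$ has extreme values $|\alpha|^2+|\beta|^2\pm2|v|$. Their product is $(|\alpha|^2-|\beta|^2)^2+4\langle\alpha,\beta\rangle^2$, which is the squared modulus of $N_f(z)=|\alpha|^2-|\beta|^2+2i\langle\alpha,\beta\rangle$.
\end{proof}

The classical theorem of Hurwitz states that a locally uniform limit of zero-free holomorphic functions on a disc is either zero-free or identically zero.

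\begin{theorem}\label{hurwitz}
Let $f_n,f$ be regular on $B(0,R)$, with $f_n\to f$ locally uniformly. If no $f_n$ has a zero and $f$ has one, then $f\equiv0$.
\end{theorem}

\begin{proof}
By \eqref{components}, $N_{f_n}\to N_f$ locally uniformly. By lemma \ref{minmax}, no $N_{f_n}$ has a zero and $N_f$ has one. Thus $N_f\equiv0$. Since $N_f(x)=|f(x)|^2$ for real $x$, all the coefficients in \eqref{taylor} vanish.
\end{proof}

\begin{corollary}\label{escape}
Let $f$ be regular and injective on $B(0,R)$ and let $p,q_n\in B(0,R)$. If $f(q_n)\to f(p)$, then $\limsup|q_n|\leq|p|$.
\end{corollary}

\begin{proof}
Otherwise $|q_n|\geq r$ along a subsequence, for some $r>|p|$. The corresponding functions $f-f(q_n)$ have no zeros in $B(0,r)$, while their uniform limit $f-f(p)$ has exactly one. This contradicts theorem \ref{hurwitz}.
\end{proof}


\section{Injective regular functions on the whole space}\label{sectionaffine}

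For functions on $\hh$, lemma \ref{minmax} lets us pass growth estimates from $f$ to $N_f$ and back.

\begin{proof}[Proof of theorem \ref{affine}]
The functions in the statement are clearly regular and injective. Conversely, let $f$ be regular and injective on $\hh$. After subtracting $f(0)$ we may write $f(q)=q^mg(q)$, with $m\geq1$, $g$ regular and $g(0)\neq0$. By injectivity, $g$ has no zeros.

Corollary \ref{escape} with $p=0$ provides $\delta>0$ such that $|f(q)|\geq\delta$ for $|q|\geq1$. Lemma \ref{minmax} then gives
\begin{equation}\label{growth}
|N_f(z)|\geq\delta\max\{|f(z)|,|f(\bar z)|\}\geq\delta^2\qquad(z\in\cc,\ |z|\geq1).
\end{equation}
So $1/N_f$ is bounded near $\infty$, and the entire function $N_f=z^{2m}N_g$ is a polynomial. It follows that $N_g$ is a polynomial without zeros, hence a constant.

By \eqref{components} and \eqref{growth}, each $F_l$ has polynomial growth and is therefore a polynomial. Thus $g$ is a polynomial, say with leading term $q^da$. The leading term of $N_g$ is then $z^{2d}|a|^2$, so that $d=0$ and $f(q)=q^ma$. Finally, $f(e^{2\pi i/m})=f(1)$ gives $m=1$.
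\end{proof}


\section{Injective semiregular functions}\label{sectionfractional}

As in \cite{moebius}, we show that a finite pole must be real and send it to infinity. For the first task, expansion \eqref{taylor} suffices.

\begin{proof}[Proof of theorem \ref{fractional}]
Each $f_I$ is holomorphic wherever it is finite. If $f$ is finite on $\hh$, theorem \ref{affine} applies. Otherwise $f^{-1}(\infty)=\{x\}$ for some $x\in\hh$.

Suppose $x\notin\rr$. On each plane $L_I$ that misses $x$, the function $f_I$ is entire and given by \eqref{taylor}. This series therefore converges on $\hh$, and its sum agrees with $f$ on the union of those planes, which is dense. By continuity $f(x)$ is finite, a contradiction.

Hence $x\in\rr$. The injection $q\mapsto f(x+q^{-1})$ is continuous and finite on $\hh$, with value $f(\infty)$ at $0$. It is holomorphic on each $L_I\setminus\{0\}$, hence on each $L_I$ by Riemann's removable singularity theorem. By theorem \ref{affine} it equals $qa+b$ with $a\neq0$, and so $f(q)=(q-x)^{-1}a+b$.
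\end{proof}


\section{Regular bijections of the unit ball}\label{sectionball}

We come to the main theorem. All products and inverses in this section are the ordinary ones of $\hh$. Expanding the squares shows that, for $w,c\in\hh$,
\begin{equation}\label{identity}
|1-w\bar c|^2-|w-c|^2=(1-|w|^2)(1-|c|^2).
\end{equation}

\begin{proof}[Proof of theorem \ref{main}]
First, $|f(q)|\to1$ as $|q|\to1$. If not, there would be points $q_n$ with $|q_n|\to1$ whose images converge to a point of $\B$. That point is a value of $f$, contrary to corollary \ref{escape}.

Let $c=f(0)$ and define regular functions $g,h$ on $\B$ by
$$f(q)=c+q^mg(q),\qquad h(q)=1-f(q)\bar c,$$
where $m\geq1$ is chosen so that $g(0)\neq0$. By injectivity $g$ has no zeros, and $|h|\geq1-|c|>0$. So $\varphi=h^{-1}g$ is continuous and never zero. By \eqref{identity},
$$|q|^{2m}|\varphi(q)|^2=1-\frac{(1-|f(q)|^2)(1-|c|^2)}{|h(q)|^2}\longrightarrow1\qquad\text{as }|q|\to1.$$
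Thus $|\varphi|$ extends continuously to the closed ball with constant boundary value $1$. It must then attain its global maximum or its global minimum at some $p\in\B$.

Set $u=\varphi(p)\neq0$. Choose positive numbers $t_n\to1$, with $t_n>1$ in the case of a maximum and $t_n<1$ otherwise. Then $\varphi$ omits the values $ut_n$, which means that the regular functions $g-hut_n$ have no zeros in $\B$. Their uniform limit $g-hu$ vanishes at $p$. By theorem \ref{hurwitz},
$$g=hu.$$
In other words $\varphi\equiv u$, and letting $|q|\to1$ gives $|u|=1$.

It remains to solve for $f$. Put $a=-c\bar u\in\B$, so that $c=-au$ and $\bar a=-u\bar c$. Substituting $f(q)=c+q^mh(q)u$ into the definition of $h$, we find
$$h(q)=1-|a|^2+q^mh(q)\bar a.$$
Since $|q|^m|a|<1$, iteration yields $h(q)=(1-|a|^2)\sum_{n\geq0}q^{mn}\bar a^n$. Comparing with \eqref{moebiusseries},
$$f(q)=\bigl(-a+q^mh(q)\bigr)u=\mr_a(q^m)u.$$
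In particular $f(\frac12e^{2\pi i/m})=f(\frac12)$, and injectivity forces $m=1$.
\end{proof}

The equation found in this proof also accounts for the converse statement, which is likewise due to \cite{moebius}.

\begin{remark}
Let $a\in\B$, $u\in\partial\B$ and $c=-au$. Then $q\mapsto\mr_a(q)u$ is a bijection of $\B$, with inverse $w\mapsto(w-c)\bar u(1-w\bar c)^{-1}$.
\end{remark}

\begin{proof}
For fixed $q\in\B$, the equation $w=c+q(1-w\bar c)u$ has exactly one solution $w\in\hh$, because its right-hand side is a contraction in $w$. The iteration above shows that $w=\mr_a(q)u$. Here $1-w\bar c\neq0$, since otherwise $w=c$ and $|c|=1$. Hence $|w-c|<|1-w\bar c|$, and $w\in\B$ by \eqref{identity}. For fixed $w\in\B$, the only solution of the same equation is $q=(w-c)\bar u(1-w\bar c)^{-1}$, which lies in $\B$ by \eqref{identity}.
\end{proof}


\end{document}
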